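\documentclass[11pt]{article}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{Improved Lower Bounds for the Grothendieck Constants\\ of Orders Four to Seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\maketitle

\begin{abstract}
We prove \(K_G(4)>3/2\), \(K_G(5)>1.547\), \(K_G(6)>1.580\) and \(K_G(7)>1.600\)
for the real Grothendieck constants of finite order.
With a recent upper bound in dimension four, this gives \(K_G(4)<K_G(5)\).
The bounds come from a cubic spherical harmonic multiplier, whose
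\(L_\infty\)-to-\(L_1\) norm we compute exactly in dimensions five to seven.
Their proofs can be checked by hand.
\end{abstract}

\section{Introduction}

The real Grothendieck constant of order \(d\), written \(K_G(d)\), is the
smallest \(K\) for which
\[
\sum_{i,j}M_{ij}\langle x_i,y_j\rangle
\le K\max_{s_i,t_j\in\{\pm1\}}\sum_{i,j}M_{ij}s_it_j
\]
holds for every finite real matrix \(M\) and all unit vectors
\(x_i,y_j\in\R^d\).

Krivine showed that \(K_G(2)=\sqrt2\) and \(K_G(4)\le\pi/2\) \cite{Kri}.
No value with \(d\ge3\) is known, nor is it known whether the sequence is
strictly increasing \cite{BPA,BBT}.
Designolle, V\'ertesi and Pokutta certified \(K_G(4)\ge1.48579\) and
\(K_G(5)\ge1.49339\) with explicit matrices \cite{DVP}.

\begin{theorem}\label{thm:main}
We have \(K_G(4)>3/2\) and
\[
K_G(5)\ge\frac{704}{455}>1.547,\qquad
K_G(6)\ge\frac{11025\pi^2}{68864}>1.580,\qquad
K_G(7)\ge\frac{32768}{20475}>1.600.
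\]
\end{theorem}

The computer-assisted bound \(K_G(4)<1.53401\) of \cite{Cap} now gives
the following case of strict monotonicity.

\begin{corollary}\label{cor:strict}
\(K_G(4)<K_G(5)\).
\end{corollary}

We do not determine any of these constants, and we do not prove strict
monotonicity in general.

\medskip\noindent\emph{Related work.}
The Davie--Reeds operator for \(K_G=\sup_dK_G(d)\) \cite{Ree} was improved
by a cubic Hermite term in \cite{Hei,JM}.
Saha et al.\ \cite{Saha} obtained \(K_G\ge6\pi/11\) from a linear
inequality between the first and third Hermite levels.
We follow them in separating the agreement and disagreement of two sign
functions and in slicing along one distinguished direction.
Controlling several harmonic components by one common weight, subject to
Gram conditions, is a technique of Guo, Fang and Lu \cite{GFL}.

Heilman, Jones and Malavolta proved \(K_G\ge1.773\) with a computer-certified
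Gaussian multiplier \cite[Theorem~4.1]{HJM}.
Testing it on \(x/|x|\), \(x\in\R^d\), gives finite-order bounds of about
\(1.477\), \(1.527\), \(1.562\) and \(1.589\) for \(d=4,5,6,7\).
Theorem~\ref{thm:main} exceeds all four.
The second of these numbers, combined with the stronger bound
\(K_G(4)<1.519\) reported in \cite{Cap}, would also give
Corollary~\ref{cor:strict}.
Heuristic bounds appear in \cite{DVP,BV}.
M\'arton et al.\ recently improved the explicit-matrix bounds for
\(d=3,4,5,7\) by exact branch-and-bound \cite{MBDV}.
We have not compared their numerical values with ours, and in dimension
four, where our margin over \cite{DVP} is smallest, we claim no priority.

\medskip\noindent\emph{Proof strategy.}
Let \(P_k\) project onto the spherical harmonics of degree \(k\) on
\(S^{d-1}\), and put \(T=P_1-\beta P_3\).
The identity map of the sphere has pairing one with \(T\), so
\(K_G(d)\ge1/\norm T_{\infty\to1}\).

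To bound the norm, write two sign functions as \(u+w\) and \(u-w\), and
take the axis of the sphere along \(P_1u\).
The cubic term rewards a disagreement \(w\) that oscillates along the
equator. This reward has no spare constant, and a weighted \(L_2\) estimate
cannot bound it with a weight vanishing on the equator.
We instead bound it on each meridian by ordering pairs of points by latitude.
The same bound absorbs, at no extra cost, one functional of the part of
\(w\) that is odd across the equator.
A common weight \(W\) controls everything left over.
What remains is a quadratic inequality in two moments of \(u\).

We also locate the limit of this argument.
Hemispheres stop being optimal for \(T\) once \(\beta\) exceeds an explicit
number \(\beta_d\), and for \(d=5\) our estimate reaches \(\beta_d\) exactly.

\medskip\noindent\textbf{The role of AI in this proof.}
An AI system produced the argument and carried out the arithmetic without
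numerical software. The appendix displays the numbers needed to recheck it.

\medskip\noindent\emph{Organization of the paper.}
Section~\ref{sec:multipliers} sets up the multipliers.
Section~\ref{sec:criterion} proves the norm criterion, and
Section~\ref{sec:explicit} supplies parameters for it.
Section~\ref{sec:threshold} treats the threshold \(\beta_d\).
The arithmetic is in Appendix~\ref{app:verification}.

\section{Spherical harmonic multipliers}\label{sec:multipliers}

\subsection{The operator formulation}

Throughout, \(d\ge4\), \(\beta>0\), and spheres carry their uniform
probability measures. Put
\[
T=P_1-\beta P_3,\qquad
\norm T_{\infty\to1}=\sup_{|f|,|g|\le1}\langle Tf,g\rangle .
\]
A function with \(|f|\le1\) is the average of \(\sgn(f-s)\) over
\(s\in[-1,1]\). Hence the supremum may be restricted to functions with
values \(\pm1\).

\subsection{Decomposition along an axis}

Write a point of \(S^{d-1}\) as \((z,c\xi)\), where \(\xi\in S^{d-2}\),
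\(y=z^2\) and \(c=\sqrt{1-y}\).
The law of \(|z|\) is
\[
\dd\mu=mc^{d-3}\dd z\quad(0\le z\le1),\qquad
m=\frac{2\Gamma(d/2)}{\sqrt\pi\,\Gamma((d-1)/2)}.
\]
Integrals against \(\mu\) run over \([0,1]\) unless limits are shown. We have
\begin{equation}\label{eq:moments}
\int z\dd\mu=\frac m{d-1},\qquad
\int z^3\dd\mu=\frac{2m}{d^2-1}.
\end{equation}

The harmonics of degree \(k\) are the orthogonal sum, over \(0\le j\le k\),
of the spaces \(e_{kj}(z)\mathcal H_j\), where \(\mathcal H_j\) denotes
the harmonics of degree \(j\) on \(S^{d-2}\) \cite[Chapter~2]{AH}.
The profiles of unit norm in \(L_2(\mu)\) are
\begin{align*}
e_{10}&=\sqrt d\,z,&e_{11}&=\sqrt{N_{11}}\,c,\\
e_{30}&=\sqrt{N_{30}}\,z\bigl(3-(d+2)y\bigr),&
e_{31}&=\sqrt{N_{31}}\,c\bigl(1-(d+2)y\bigr),\\
e_{32}&=\sqrt{(d+3)N_{33}}\,zc^2,&e_{33}&=\sqrt{N_{33}}\,c^3,
\end{align*}
with
\[
N_{11}=\frac d{d-1},\quad
N_{30}=\frac{d(d+4)}{6(d-1)},\quad
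N_{31}=\frac{3N_{30}}{d+1},\quad
N_{33}=\frac{d(d+2)(d+4)}{(d^2-1)(d+3)}.
\]

For a function \(w\) on the sphere and \(z\ge0\), let \(w_\pm(z,\xi)\) be
its values at \((\pm z,c\xi)\). Put \(w_e=(w_++w_-)/2\) and
\(w_o=(w_+-w_-)/2\).
Let \(\varphi_j(z)\) be the projection onto \(\mathcal H_j\) of
\(w_e(z,\cdot)\) if \(j\) is odd, and of \(w_o(z,\cdot)\) if \(j\) is even.
The parities of the profiles give
\begin{equation}\label{eq:parseval}
\norm{P_kw}_2^2=\sum_{j=0}^k\norm*{\int e_{kj}\varphi_j\dd\mu}^2
\qquad(k=1,3),
\end{equation}
with the norms on the right taken in \(L_2(S^{d-2})\).

By \eqref{eq:moments}, the hemisphere \(f=g=\sgn z\) has value
\begin{equation}\label{eq:hemisphere}
v=v_d(\beta)=\frac{dm^2}{(d-1)^2}
\left(1-\beta\frac{(d-1)(d+4)}{6(d+1)^2}\right).
\end{equation}

\subsection{The vector-valued test}

\begin{proposition}\label{prop:test}
\(K_G(d)\ge1/\norm T_{\infty\to1}\).
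\end{proposition}

\begin{proof}
Partition the sphere into finitely many cells \(C_i\), choose
\(x_i\in C_i\), and set
\(M_{ij}=\langle T\mathbf 1_{C_i},\mathbf 1_{C_j}\rangle\).
The maximum of this matrix over signs is at most \(\norm T_{\infty\to1}\).
Also \(\sum M_{ij}\langle x_i,x_j\rangle=\langle TF,F\rangle\), where
\(F=\sum x_i\mathbf 1_{C_i}\) and \(T\) acts on each coordinate.
As the diameters of the cells tend to zero, \(F\) converges in \(L_2\) to
the map \(x\mapsto x\). This map is fixed by \(T\) and has norm one, so
\(\langle TF,F\rangle\to1\).
\end{proof}

\section{A weighted \(L_\infty\)-to-\(L_1\) estimate}\label{sec:criterion}

\subsection{The criterion}

The following constants depend only on \(d\) and \(\beta\):
\begin{gather*}
\lambda=\beta N_{33},\qquad \gamma=\beta N_{30},\qquad
\delta=2m\bigl(\beta(N_{31}+N_{33})-N_{11}\bigr),\qquad
p=\frac{2m(d+2)\gamma}{d+1},\\
q_1=9\gamma-d,\qquad q_2=6(d+2)\gamma,\qquad q_3=(d+2)^2\gamma,\\
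\kappa=(d+1)^2\beta N_{31}-N_{11}
+\frac{\bigl((d+1)\beta N_{31}+N_{11}\bigr)^2}{\lambda+N_{11}-\beta N_{31}},
\qquad
\frac1\tau=\frac{49/\gamma-(17-2d)^2/d}{4(d+2)^2}.
\end{gather*}
The denominator in \(\kappa\) is positive because \(N_{33}>N_{31}\).
We assume that \(\tau>0\).

Choose \(0\le\eta\le\kappa\) and a bounded measurable weight
\(W:(0,1]\to(0,\infty)\). Writing \(c'=\sqrt{1-z'^2}\), define
\[
K(z,z')=\lambda c^3c'^3+\eta\,cz^2c'z'^2,\qquad
\Lambda(z)=2\int_0^zK(z,z')\dd\mu(z').
\]
With \(r(y)=-\frac12+6y-4y^2+y^3\), the three Gram quantities are
\begin{align*}
\Gamma_0&=\tau\left(\frac1{14.9\,\lambda}+\int\frac{z^6r(y)^2}{W}\dd\mu\right),
\qquad
\Gamma_1=(\kappa-\eta)\int\frac{c^2z^4}{W}\dd\mu,\\
\Gamma_2&=(d+3)\left(\frac1{14.9}+\lambda\int\frac{z^2c^4(1-c^6)^2}{W}\dd\mu\right).
\end{align*}

\begin{theorem}[Norm criterion]\label{thm:criterion}
Let \(\omega,\varepsilon\ge0\) and \(0<\alpha_*<1\), and put
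\(a_*=\alpha_*m/(d-1)\). Assume the following.
\begin{enumerate}
\item[(i)] \(\Gamma_0,\Gamma_1,\Gamma_2\le1\).
\item[(ii)] \(\Lambda(z)+W(z)\le2m\lambda z+(p-\omega)z^3\) for \(0<z\le1\).
\item[(iii)] For \(0\le a\le a_*\),
\[
Z(a):=\delta a-q_1a^2+\frac{(q_2a-\omega)_+^2}{4q_3}\le\varepsilon .
\]
\item[(iv)] For \(\alpha_*\le\alpha\le1\),
\[
\Phi(\alpha):=\frac{dm^2}{(d-1)^2}(1-\alpha)^2
+\beta\min\left\{1,\;m\sqrt{\frac{2\alpha}{d-1}}\right\}\le v .
\]
\end{enumerate}
Then \(v\le\norm T_{\infty\to1}\le v+\varepsilon\).
\end{theorem}

We estimate the disagreement and the agreement separately, and then add the
two estimates.

\subsection{The weighted harmonic estimate}

Put \(\theta(z)=\sqrt{14.9\,\lambda}\,zc^8\).
Since \(y(1-y)^5\le5^5/6^6<1/14.9\), we have
\(0\le\theta\le\sqrt\lambda\,c^3\). Consequently,
\begin{equation}\label{eq:theta}
0\le\theta(z)\theta(z')\le K(z,z').
\end{equation}

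\begin{lemma}[One meridian]\label{lem:meridian}
Let \(w_\pm:[0,1]\to[-1,1]\) be measurable, and define \(w_e,w_o\) as above. Then
\[
\lambda\Bigl(\int c^3w_e\dd\mu\Bigr)^2
+\eta\Bigl(\int cz^2w_e\dd\mu\Bigr)^2
+\Bigl(\int\theta w_o\dd\mu\Bigr)^2
\le\int\Lambda\,\frac{|w_+|+|w_-|}2\dd\mu .
\]
\end{lemma}

\begin{proof}
The left side equals
\[
\frac14\sum_{s,s'=\pm}\iint
\bigl(K(z,z')+ss'\theta(z)\theta(z')\bigr)w_s(z)w_{s'}(z')\dd\mu(z)\dd\mu(z').
\]
By symmetry, this is twice the contribution of the region \(z'\le z\).
The kernel is nonnegative by \eqref{eq:theta}.
We may therefore replace \(w_s(z)\) by \(|w_s(z)|\) and \(w_{s'}(z')\) by one.
The terms containing \(\theta\) then cancel in the sum over \(s'\),
which leaves the right side.
\end{proof}

\begin{proposition}\label{prop:disagreement}
Assume \textup{(i)}. If \(|w|\le1\) on \(S^{d-1}\) and
\(\rho(z)=\E_\xi(|w_+|+|w_-|)/2\), then
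\[
-\langle Tw,w\rangle\le\int(\Lambda+W)\rho\dd\mu .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:parseval}, \(-\langle Tw,w\rangle=Q_0+Q_1+Q_2+Q_3\), where
\[
Q_j=\beta\norm*{\int e_{3j}\varphi_j\dd\mu}^2-\norm*{\int e_{1j}\varphi_j\dd\mu}^2
\]
and \(e_{12}=e_{13}=0\).
Write \(E_j=\int W\norm{\varphi_j}^2\dd\mu\).
For \(j=3\) we have exactly \(Q_3=\lambda\norm{\int c^3\varphi_3\dd\mu}^2\).

\emph{The component \(j=1\).}
Put \(X=\int c^3\varphi_1\dd\mu\) and \(Y=\int cz^2\varphi_1\dd\mu\).
Since \(c=c^3+cz^2\),
\[
Q_1=\beta N_{31}\norm{X-(d+1)Y}^2-N_{11}\norm{X+Y}^2.
\]
The definition of \(\kappa\) makes
\(\lambda\norm X^2+\kappa\norm Y^2-Q_1\) a positive multiple of a square.
Cauchy--Schwarz gives \((\kappa-\eta)\norm Y^2\le\Gamma_1E_1\). Thus
\[
Q_1\le\lambda\norm X^2+\eta\norm Y^2+E_1.
\]

\emph{The components \(j=0,2\).}
If \(\psi=s\theta+\chi\) with \(s\in\R\), Cauchy--Schwarz gives
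\begin{equation}\label{eq:cs}
\norm*{\int\psi\varphi_j\dd\mu}^2
\le\left(s^2+\int\frac{\chi^2}W\dd\mu\right)
\left(\norm*{\int\theta\varphi_j\dd\mu}^2+E_j\right).
\end{equation}
For \(j=2\), take
\[
\psi=\sqrt\beta\,e_{32}
=\sqrt{\frac{d+3}{14.9}}\,\theta+\sqrt{(d+3)\lambda}\,zc^2(1-c^6).
\]
The left side of \eqref{eq:cs} is then \(Q_2\), and the first factor on the
right is \(\Gamma_2\).

For \(j=0\), let \(U=\int z(3-(d+2)y)\varphi_0\dd\mu\) and
\(V=\int z\varphi_0\dd\mu\). These are scalars, and \(Q_0=\gamma U^2-dV^2\).
For real \(s_1,s_2\) we have the identity
\[
(s_1U+s_2V)^2-\left(\frac{s_1^2}\gamma-\frac{s_2^2}d\right)Q_0
=\left(s_2\sqrt{\frac\gamma d}\,U+s_1\sqrt{\frac d\gamma}\,V\right)^2.
\]
Take \(s_1=7/(2d+4)\) and \(s_2=-(17-2d)/(2d+4)\).
The coefficient of \(Q_0\) in parentheses becomes \(1/\tau\), so
\(Q_0\le(\int\psi\varphi_0\dd\mu)^2\) with
\[
\psi=\sqrt\tau\,z\left(1-\frac72y\right)
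=\sqrt{\frac\tau{14.9\,\lambda}}\,\theta-\sqrt\tau\,z^3r(y).
\]
Now the first factor in \eqref{eq:cs} is \(\Gamma_0\).
By (i), both components satisfy
\[
Q_j\le\norm*{\int\theta\varphi_j\dd\mu}^2+E_j\qquad(j=0,2).
\]

\emph{Summation.}
Add the four bounds and apply Bessel's inequality in \(L_2(S^{d-2})\),
separately to the odd and the even indices \(j\).
The terms not involving \(W\) sum to at most the average over \(\xi\) of the
left side in Lemma~\ref{lem:meridian}. They are therefore at most
\(\int\Lambda\rho\dd\mu\).
Finally, \(w_e^2+w_o^2=(w_+^2+w_-^2)/2\), so
\(E_0+E_1+E_2\le\int W\rho\dd\mu\).
\end{proof}

\subsection{The zonal quadratic form}

\begin{lemma}\label{lem:zonal}
Suppose that \(|u|\le1\) and that \(P_1u\) is a nonnegative multiple of \(z\). Put
\[
\sigma(z)=1-\E_\xi u_o(z,\xi),\qquad
a=\int z\sigma\dd\mu,\qquad b=\int z^3\sigma\dd\mu .
\]
Then \(0\le a\le m/(d-1)\), \(b\ge0\),
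\(\norm{P_1u}_2^2=d\bigl(m/(d-1)-a\bigr)^2\), and
\[
\langle Tu,u\rangle\le v-(2m\lambda-\delta)a-pb-q_1a^2+q_2ab-q_3b^2.
\]
\end{lemma}

\begin{proof}
We have \(\sigma\ge0\) and \(0\le\langle u,z\rangle=m/(d-1)-a\).
This proves the first three assertions.
Keep only the term \(j=0\) of \eqref{eq:parseval} for \(P_3u\).
By \eqref{eq:moments},
\[
\langle Tu,u\rangle
\le d\left(\frac m{d-1}-a\right)^2
-\gamma\left(\frac m{d+1}-3a+(d+2)b\right)^2.
\]
Expand the squares. The coefficient of \(-a\) is
\(2m(N_{11}-\beta N_{31})=2m\lambda-\delta\), and the other coefficients are
as stated.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The lower bound is \eqref{eq:hemisphere}.
For the upper bound, let \(f,g\) take values \(\pm1\), and put
\(u=(f+g)/2\) and \(w=(f-g)/2\). Then \(|u|+|w|=1\) and
\[
\langle Tf,g\rangle=\langle Tu,u\rangle-\langle Tw,w\rangle .
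\]
Since \(T\) commutes with rotations, we may assume that
Lemma~\ref{lem:zonal} applies to \(u\).
The profile \(\rho\) of \(w\) satisfies
\[
\rho=1-\E_\xi\frac{|u_+|+|u_-|}2\le\sigma .
\]

Suppose first that \(a\le a_*\).
Proposition~\ref{prop:disagreement} and (ii) give
\(-\langle Tw,w\rangle\le2m\lambda a+(p-\omega)b\).
Adding Lemma~\ref{lem:zonal} and maximizing over \(b\ge0\), we obtain
\[
\langle Tf,g\rangle
\le v+\delta a-q_1a^2+(q_2a-\omega)b-q_3b^2
\le v+Z(a)\le v+\varepsilon .
\]

Suppose instead that \(a=\alpha m/(d-1)\) with \(\alpha\ge\alpha_*\).
Put \(s=\norm w_2^2=\int\rho\dd\mu\le1\).
The measure \(\rho\dd\mu\) has Lebesgue density at most \(m\).
Its first moment is therefore at least \(s^2/(2m)\), and it is at most \(a\).
Hence \(s\le\sqrt{2ma}\), and (iv) gives
\[
\langle Tf,g\rangle\le\norm{P_1u}_2^2+\beta s\le\Phi(\alpha)\le v .\qedhere
\]
\end{proof}

\section{Explicit lower bounds}\label{sec:explicit}

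\subsection{Exact parameters}

Take
\[
W(z)=\frac{z^3}{A+Bz^2}
\]
and the following parameters. The decimals in this table are exact.
\[
\begin{array}{c|c|ccccccc}
d&m&\beta&\eta&A&B&\omega&\alpha_*&\varepsilon\\ \hline
4&4/\pi&19/40&4&0.17&0.22&1.24&0.23&0.0008\\
5&3/2&16/33&5&0.14&0.22&1.42&0.262&0\\
6&16/(3\pi)&1/2&10&0.12&0.32&1.93&0.301&0\\
7&15/8&1/2&10&0.102&0.25&1.89&0.315&0
\end{array}
\]

\subsection{Verification and consequences}

\begin{proposition}\label{prop:certificate}
Each row satisfies \(\tau>0\), \(0\le\eta\le\kappa\), and conditions
\textup{(i)--(iv)} of Theorem~\ref{thm:criterion}.
\end{proposition}

\begin{proof}
The integrals in (i) are beta integrals.
Condition (ii) follows from a polynomial inequality of degree at most five.
Conditions (iii) and (iv) reduce to endpoint evaluations.
Appendix~\ref{app:verification} carries out these steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
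Theorem~\ref{thm:criterion} and \eqref{eq:hemisphere} show that
\(\norm T_{\infty\to1}\) equals
\[
\frac{455}{704},\qquad\frac{68864}{11025\pi^2},\qquad\frac{20475}{32768}
\]
for \(d=5,6,7\), respectively. For \(d=4\), they give
\[
\norm T_{\infty\to1}\le0.924\cdot\frac{64}{9\pi^2}+0.0008<0.66655<\frac23 .
\]
Now apply Proposition~\ref{prop:test}.
\end{proof}

\section{The threshold for hemispheres}\label{sec:threshold}

A larger \(\beta\) lowers the value of the hemisphere. We now show how far
\(\beta\) can be raised before another pair of functions does better.

\subsection{The critical coefficient}

Let
\[
\beta_d=\frac{N_{11}}{N_{31}+N_{33}}=\frac{2(d+1)(d+3)}{(d+4)(3d+7)}.
\]

\begin{theorem}\label{thm:threshold}
If \(\beta>\beta_d\), then \(\norm{P_1-\beta P_3}_{\infty\to1}>v_d(\beta)\).
For \(d=5\) and \(\beta\ge0\), the norm equals \(v_5(\beta)\) if and only if
\(\beta\le\beta_5=16/33\).
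\end{theorem}

\begin{proof}
Choose \(Y\in\mathcal H_3\) with \(\E Y^2=1\). For small \(t>0\), put
\(f=\sgn(z+tY(\xi))\) and \(g=\sgn(z-tY(\xi))\). Then
\[
u=\sgn z\cdot\mathbf 1_{\{|z|>t|Y|\}},\qquad
w=\sgn Y\cdot\mathbf 1_{\{|z|<t|Y|\}}.
\]
The difference \(u-\sgn z\) is odd in \(z\) and supported on a band of width
\(O(t)\). Its inner product with each fixed polynomial is thus \(O(t^2)\).
Moreover,
\[
T(\sgn z)=m(N_{11}-\beta N_{31})z+\frac p2z^3 .
\]
Expanding around \(\sgn z\) gives
\[
\langle Tu,u\rangle=v-m^2(N_{11}-\beta N_{31})t^2+O(t^4).
\]
For a fixed polynomial \(\psi\) we have
\(\langle w,\psi\rangle=mt\,\E_\xi[Y(\xi)\psi(0,\xi)]+O(t^2)\).
It follows that \(\norm{P_1w}_2=O(t^2)\) and
\(\norm{P_3w}_2^2=N_{33}m^2t^2+O(t^3)\). Therefore
\[
\langle Tf,g\rangle=v+m^2\bigl(\beta(N_{31}+N_{33})-N_{11}\bigr)t^2+O(t^3),
\]
which proves the first assertion.

Let \(d=5\). Equality holds at \(\beta=16/33\) by Section~\ref{sec:explicit}.
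It also holds at \(\beta=0\), since \(\norm{P_1f}_2\le\sqrt d\,\E|z|\) whenever
\(|f|\le1\). The norm is convex in \(\beta\) and is at least the affine
function \(v_5(\beta)\). Equality therefore holds on the whole interval.
\end{proof}

A multiplier \(P_1-\beta P_3\) for which hemispheres are optimal thus gives
a bound of at most \(1/v_d(\beta_d)\).
Theorem~\ref{thm:main} attains this value for \(d=5\), and comes within
\(0.0012\) and \(0.006\) of it for \(d=6\) and \(d=7\).
For \(d=4\) we used \(\beta>\beta_4=35/76\), which is why
\(\varepsilon>0\) in that row.

\subsection{What the criterion discards}

The criterion gives up information in three places.
Lemma~\ref{lem:zonal} drops the nonzonal part of \(P_3u\).
The proof of Proposition~\ref{prop:disagreement} applies Bessel's inequality
in \(\xi\), although a nonzero function with values in \(\{0,\pm1\}\) cannot be a
harmonic of positive degree.
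Finally, the case \(a\ge a_*\) uses only \(\norm{P_3w}_2\le\norm w_2\).
Theorem~\ref{thm:threshold} shows that these losses do not affect the range
of optimality of hemispheres in dimension five.

\appendix
\section{Verification of the parameters}\label{app:verification}

The derived constants are as follows. Decimals in this table are rounded to
the last digit shown.
\[
\begin{array}{c|ccccccc}
d&\lambda&\gamma&\kappa&1/\tau&\delta&p&v\\ \hline
4&152/175&38/45&20.1528&0.262336&0.106710&2.580432&0.665748\\
5&35/44&10/11&25.0568&0.225000&0&3.181818&0.646307\\
6&16/21&1&31.3043&0.175130&-0.032336&3.880349&0.632869\\
7&231/320&77/72&37.3676&0.137446&-0.164063&4.511719&0.624847
\end{array}
\]

\subsection{The Gram conditions}

Put \(n=d+3\). The substitution \(y=z^2\) gives
\begin{align*}
\Gamma_1&=\frac{(\kappa-\eta)m}{d+1}\left(A+\frac{2B}n\right),\\
\Gamma_2&=\frac n{14.9}+\lambda m\left(
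An\sum_{i=0}^2\Bigl(\frac1{n+2i}-\frac1{n+6+2i}\Bigr)
+\frac{72B}{(n+6)(n+12)}\right),\\
\Gamma_0&=\tau\left(\frac1{14.9\,\lambda}+\frac{2m}{d^2-1}(AR_0+BR_1)\right).
\end{align*}
Here \(R_i\) is the mean of \(y^ir(y)^2\) under the probability measure
proportional to \(z^3\dd\mu\). It is computed from
\[
r(y)^2=\tfrac14-6y+40y^2-49y^3+28y^4-8y^5+y^6
\]
and the fact that the mean of \(y^k\) is
\(\prod_{i=0}^{k-1}(2i+4)/(2i+n)\).
All entries below are upper bounds, and they prove (i).
\[
\begin{array}{c|cc|ccc}
d&R_0&R_1&\Gamma_0&\Gamma_1&\Gamma_2\\ \hline
4&3.2276&2.2654&0.973&0.958&0.729\\
5&2.6762&1.7250&0.795&0.978&0.764\\
6&2.2452&1.3419&0.891&0.988&0.840\\
7&1.9024&1.0624&0.938&0.976&0.861
\end{array}
\]

\subsection{The pointwise bound}

By definition,
\[
\Lambda(z)=2m\lambda c^3\int_0^z(1-t^2)^{d/2}\dd t
+2m\eta\,cz^2\int_0^zt^2(1-t^2)^{(d-2)/2}\dd t .
\]
We use \(c\le1-y/2\) and
\[
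(1-s)^{k/2}\le1-\frac k2s+g_ks^2\qquad(0\le s\le1),
\]
where \(g_2=0\), \(g_3=1/2\), and \(g_k=k(k-2)/8\) for \(k\ge4\).
The case \(k=3\) follows from \(\sqrt{1-s}\le1-s/2\), and the cases \(k\ge4\)
from Taylor's theorem. Define the polynomials
\begin{align*}
G(y)&=\frac1y\left(1-(1-y)\Bigl(1-\frac y2\Bigr)
\Bigl(1-\frac d6y+\frac{g_d}5y^2\Bigr)\right),\\
H(y)&=y\Bigl(1-\frac y2\Bigr)\Bigl(1-\frac{3(d-2)}{10}y+\frac{3g_{d-2}}7y^2\Bigr),\\
h(y)&=p-\omega+2m\lambda G(y)-\frac{2m\eta}3H(y).
\end{align*}
Then \(2m\lambda z+(p-\omega)z^3-\Lambda(z)\ge z^3h(y)\).
For (ii), it is therefore enough to show that \((A+By)h(y)\ge1\) on \([0,1]\).

Expand \(h\) in the basis \(y^k(1-y)^{4-k}\), and let \(h_0,\dots,h_4\) be its
coefficients rounded down to two decimals. Put \(h_{-1}=h_5=0\). Then
\[
(A+By)h(y)-1\ge\sum_{k=0}^5C_ky^k(1-y)^{5-k},\qquad
C_k=Ah_k+(A+B)h_{k-1}-\binom5k .
\]
The table lists the \(h_k\) and lower bounds for the \(C_k\).
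\[
\begin{array}{c|ccccc|cccccc}
d&h_0&h_1&h_2&h_3&h_4&C_0&C_1&C_2&C_3&C_4&C_5\\ \hline
4&6.13&17.37&20.46&12.09&2.87&.042&.343&.252&.034&.203&.119\\
5&7.33&19.24&23.10&14.01&3.36&.026&.332&.160&.277&.514&.209\\
6&8.41&15.62&19.23&12.84&3.24&.009&.574&-.820&.002&1.038&.425\\
7&9.84&18.40&26.29&16.14&3.43&.003&.340&-.842&.900&1.031&.207
\end{array}
\]
With \(t=y/(1-y)\), we need \(\sum_kC_kt^k\ge0\) for \(t\ge0\).
This is immediate for \(d=4,5\).
For \(d=6\), the inequality \(t\le(2+t^3)/3\) gives \(C_1+C_2t+C_4t^3\ge0\).
For \(d=7\), we have \(0.842^2<4\cdot0.340\cdot0.900\), so
\(C_1+C_2t+C_3t^2\ge0\).
The remaining coefficients are positive, which proves (ii).

\subsection{The two scalar conditions}

In every row \(q_1>0\).
For \(a\le\omega/q_2\), we have \(Z(a)\le\delta_+^2/(4q_1)\).
This is less than \(0.000791\) for \(d=4\) and is zero in the other rows.
For \(a\ge\omega/q_2\), the function \(Z\) is convex, because
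\(q_2^2-4q_1q_3=4d(d+2)^2\gamma>0\).
Thus (iii) only requires \(Z(a_*)\le\varepsilon\).

For (iv), put \(b_1=dm^2/(d-1)^2\) and \(k=m\sqrt{2/(d-1)}\).
In every row, \(0.683<b_1<0.721\) and \(\beta k<0.542\).
On \([0.2,0.7]\) we have \(k\sqrt\alpha<1\) and
\[
\sqrt\alpha\,(1-\alpha)>\frac14>\frac{\beta k}{4b_1},
\]
so \(\Phi\) is decreasing there.
For \(\alpha\ge0.7\), we have \(\Phi(\alpha)\le0.09\,b_1+\frac12<v\).
Thus (iv) only requires \(\Phi(\alpha_*)\le v\).

The two endpoint values have the following upper bounds.
\[
\begin{array}{c|cccc}
d&4&5&6&7\\ \hline
Z(a_*)&0.00066&-0.0002&-0.00005&-0.00002\\
\Phi(\alpha_*)&0.66402&0.64619&0.63250&0.62455
\end{array}
\]
Comparing them with \(\varepsilon\) and \(v\) completes the proof of
Proposition~\ref{prop:certificate}.

\end{document}
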